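\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PIdeg}{PIdeg}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Compact Hopf coactions on PI domains]
{Compact Hopf coactions on PI domains and filtered regular algebras}
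\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study coactions of compact Hopf algebras, that is, of the Hopf algebras of compact quantum groups, on complex domains of PI degree $d$. If the coaction is inner-faithful, then the Hopf algebra is involutive and has PI degree at most $d^2$, and the dimensions of its finite dimensional simple modules divide $d^2$. The domain need not have an involution, a grading, or any regularity property. Applications to filtered Artin-Schelter regular algebras are also given.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

This paper concerns the problem of determining which Hopf algebras can be symmetries of a given algebra. Chan, Walton, Wang and Zhang \cite{CWWZ} found that, for filtered Artin-Schelter (AS) regular algebras of dimension 2, the answer depends on whether the algebra satisfies a polynomial identity (is \emph{PI}). In the non-PI case, a finite dimensional Hopf algebra that acts inner-faithfully and preserves the filtration is a group algebra. In the PI case there are many other examples.

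The first statement has since been extended considerably. Finite dimensional Hopf actions on Weyl algebras factor through group actions \cite{CEW}, as do semisimple Hopf actions on commutative domains \cite{EW1} and on many of their quantizations \cite{EW2}. On the PI side, Etingof and Walton proposed a bound on the amount of quantum symmetry. They asked whether a semisimple Hopf algebra that coacts inner-faithfully on a domain of PI degree $d$ has simple modules of dimension at most $d^2$ \cite[Question 5.9]{EW1}. Cuadra and Etingof proved this for Hopf-Galois coactions \cite{CE}.

All of these results concern finite quantum groups, and their proofs use finiteness in an essential way. Here we pass to compact quantum groups. Throughout, the base field is $\C$. A Hopf algebra is called \emph{compact} if it is the algebra of matrix coefficients of a compact quantum group [Definition \ref{def1.2}]. Examples include finite dimensional $C^*$-Hopf algebras, all group algebras, coordinate rings of complex reductive groups and their standard $q$-deformations for $q>0$, and the Hopf algebras of the free quantum groups. Our main result is the following.

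\begin{theorem}
\label{thm0.1}
Let $A$ be a domain of PI degree $d$, and let $K$ be a compact Hopf algebra that coacts on $A$ inner-faithfully. Then the following statements hold.
\begin{enumerate}
\item[(a)] $K$ is involutive, that is, $S^2=\id$.
\item[(b)] $K$ satisfies all polynomial identities of $d^2\times d^2$ matrices.
\end{enumerate}
\end{theorem}

The coaction is only assumed to be an algebra map. In particular, $A$ need not be a $*$-algebra, and no grading or filtration has to be preserved. The theorem applies, for instance, to every noetherian PI AS regular algebra, since these are domains \cite{SZ}. The bound in (b) is attained for every $d$ [Example \ref{ex6.3}]. The conclusions fail if ``domain'' is weakened to ``prime'', or if ``compact'' is weakened to ``cosemisimple'' [Example \ref{ex6.4}].

The proof yields more than an inequality. The simple $K$-modules are controlled by one finite group.

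\begin{theorem}
\label{thm0.2}
Let $A$ and $K$ be as in Theorem \ref{thm0.1}. Then the dimension of every finite dimensional simple $K$-module divides $d^2$.

More precisely, if $A$ is finitely generated, then there is a finite group $G$, of order dividing $d^2$, with the following property. Each such dimension equals $[G:G_1]\,l$, where $G_1$ is a subgroup of $G$ and $l$ is the degree of an irreducible projective representation of $G_1$.
\end{theorem}

For finite dimensional $C^*$-Hopf algebras, this removes the Galois hypothesis from the result of \cite{CE} and improves the bound to a divisibility. The closest earlier results in infinite dimension concern commutative algebras. Goswami showed that a compact quantum group acting faithfully and smoothly on a compact connected manifold is classical \cite{Go}. Etingof, Goswami, Mandal and Walton obtained the same conclusion for commutative algebras generated by a quadratically independent comodule \cite{EGMW}. Huang proved that compact quantum groups acting faithfully on compact spaces are of Kac type \cite{Hu}.

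In the filtered setting, only the associated graded ring needs to be PI.

\begin{theorem}
\label{thm0.3}
Let $R$ be an algebra with an exhaustive filtration $\{F_n\}_{n\geq 0}$ such that $\gr_F R$ is a domain of PI degree $d$. For instance, $R$ may be a filtered AS regular algebra with $\gr_F R$ noetherian and PI. Let $K$ be a compact Hopf algebra that coacts on $R$ inner-faithfully and preserves the filtration. Then $K$ is involutive, it has PI degree at most $d^2$, and the dimensions of its finite dimensional simple modules divide $d^2$.
\end{theorem}

For the Weyl algebra $A_n(\C)$ we have $d=1$, so $K$ is commutative; this case can also be deduced from \cite{EGMW}. We are not able to remove the condition on the filtration when $R$ is not PI. Thus the compact version of \cite[Question 0.2]{CWWZ} is left open.

\begin{question}
\label{que0.4}
Must a compact Hopf algebra that coacts inner-faithfully on $A_n(\C)$ be commutative?
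\end{question}

As in \cite{EW1}, we evaluate the coaction at the points of $A$. These are now $d$-dimensional representations, and each gives an algebra map $A\to M_d(\C)\otimes K$. We choose the representations to be minimal in the sense of Kempf and Ness. They then form a principal bundle with a natural connection. The images of $A$ along horizontal paths generate an algebra of PI degree at most $d$; the use of derivatives of the coaction here is in the spirit of \cite{Go}. The absence of zero divisors forces the holonomy group to be irreducible, and $G$ is a quotient of its closure.

The paper is organized as follows. Section \ref{sec1} recalls the necessary facts on compact Hopf algebras and PI algebras, and Section \ref{sec2} contains the basic identities. We show that $K$ is involutive in Section \ref{sec3}. The connection and its holonomy are studied in Section \ref{sec4}. Theorem \ref{thm0.1} is proved in Section \ref{sec5}. In Section \ref{sec6} we prove Theorems \ref{thm0.2} and \ref{thm0.3} and give examples.

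\section{Definitions}
\label{sec1}

We write $M_d$ for $M_d(\C)$, and $\|\cdot\|_2$ for the Hilbert-Schmidt norm on $M_d$.

\begin{definition}
\label{def1.1}
A Hopf algebra $K$ \emph{coacts} on an algebra $A$ if $A$ is a right $K$-comodule algebra. The structure map is denoted by $\rho:A\to A\otimes K$. The coaction is \emph{inner-faithful} if $\rho(A)\not\subseteq A\otimes K'$ for every proper Hopf subalgebra $K'$ of $K$.
\end{definition}

\begin{definition}\cite{DK}
\label{def1.2}
A Hopf $*$-algebra $K$ is \emph{compact} if every finite dimensional $K$-comodule has a basis $a_1,\dots,a_m$ with $\rho(a_j)=\sum_i a_i\otimes u_{ij}$ for a unitary matrix $u=(u_{ij})\in M_m(K)$.
\end{definition}

The following facts are due to Woronowicz \cite{Wo}; see also \cite[Chapter 1]{NT}.

\begin{lemma}
\label{lem1.3}
Let $K$ be a compact Hopf algebra.
\begin{enumerate}
\item[(a)] $K$ is cosemisimple. It is a dense $*$-subalgebra of a $C^*$-algebra $\overline K$, on which the Haar functional $h$ extends to a faithful state.
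\item[(b)] For each simple comodule $\alpha$, of dimension $n_\alpha$, one can choose a unitary matrix $u^\alpha$ and positive numbers $\lambda^\alpha_1,\dots,\lambda^\alpha_{n_\alpha}$ with
$\omega_\alpha:=\sum_i\lambda_i^\alpha=\sum_i(\lambda_i^\alpha)^{-1}$,
as follows. The $u^\alpha_{ij}$ form a basis of $K$. This basis is orthogonal for both of the forms $h(pq^*)$ and $h(q^*p)$, and
$$h\bigl(u^\alpha_{ij}(u^\alpha_{ij})^*\bigr)=\frac{\lambda_j^\alpha}{\omega_\alpha},\qquad
h\bigl((u^\alpha_{ij})^*u^\alpha_{ij}\bigr)=\frac{1}{\lambda_i^\alpha\,\omega_\alpha}.$$
The function $\omega$ extends to an additive and multiplicative function on finite dimensional comodules.
\item[(c)] For $t\in\mathbb R$, the formula $f_t(u^\alpha_{ij})=\delta_{ij}(\lambda_i^\alpha)^t$ defines an algebra map $K\to\C$. Moreover, $S^2(u^\alpha_{ij})=\lambda_i^\alpha(\lambda_j^\alpha)^{-1}u^\alpha_{ij}$.
\item[(d)] If $K$ is involutive, then $h$ is a trace, and $(u_{ij}^*)$ is unitary for every matrix $u$ as in Definition \ref{def1.2}. \qed
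\end{enumerate}
\end{lemma}

If $u$ is as in Definition \ref{def1.2}, then $S(u_{ij})=u_{ji}^*$. So the $*$-subalgebra generated by the coefficients of a comodule is a Hopf subalgebra, and it is again compact. Consequently, a coaction on $A$ is inner-faithful if and only if the coefficients of $A$ generate $K$ as a $*$-algebra.

\begin{definition}
\label{def1.4}
The \emph{PI degree} of an algebra $B$, denoted by $\PIdeg B$, is the least $e$ such that $B$ satisfies all polynomial identities of $M_e$.
\end{definition}

For each $e\geq1$, fix a multilinear central polynomial $g_e$ for $M_e$. Its values on $M_e$ are scalars, not all zero, and it vanishes on $M_{e-1}$. If $\PIdeg B\leq e$, then its values on $B$ are central. We use the following standard results; see \cite[Chapter 13]{MR} and \cite{Ro}.

\begin{lemma}
\label{lem1.5}
Let $B$ be an algebra of PI degree $e$.
\begin{enumerate}
\item[(a)] If $B$ is a domain, then inverting its nonzero central elements gives a division algebra of dimension $e^2$ over its center.
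\item[(b)] If $\gamma$ is a non-nilpotent value of $g_e$, then $B[\gamma^{-1}]$ is an Azumaya algebra of rank $e^2$ over its center.
\item[(c)] If $B$ is finitely generated and semiprime, then it is a subdirect product of algebras $M_{e'}$ with $e'\leq e$, and $M_e$ occurs.
\item[(d)] If $B$ is a $C^*$-algebra, then its irreducible representations have dimension at most $e$. \qed
\end{enumerate}
\end{lemma}

\section{Initial analysis}
\label{sec2}

Most of the work is done under the following hypothesis. The general case is reduced to it in Section \ref{sec5}.

\begin{hypothesis}
\label{hyp2.1}
Let $A$ be a domain of PI degree $d$ with center $Z$, and let $K$ be a compact Hopf algebra that coacts on $A$ inner-faithfully. We assume that $A$ is generated by a finite dimensional subcomodule $V$ that contains $1$. We fix a basis $a_1,\dots,a_m$ of $V$ and a unitary matrix $u$ as in Definition \ref{def1.2}.
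\end{hypothesis}

By Lemma \ref{lem1.5}(b) and the Artin-Tate lemma, there is a nonzero $c\in Z$ such that $A_c:=A[c^{-1}]$ is an Azumaya algebra of rank $d^2$ over $Z_c:=Z[c^{-1}]$, and $Z_c$ is finitely generated. After replacing $c$ by a multiple, we may assume that $Z_c$ is smooth and that $A_c$ is free over $Z_c$.

\begin{notation}
\label{not2.2}
Let $U$ be the set of closed points of $\Spec Z_c$. It is a connected complex manifold, and we embed it as a closed subvariety of an affine space. An algebra map $x:A\to M_d$ is identified with the tuple $(x_1,\dots,x_m)\in M_d^m$, where $x_i=x(a_i)$. Let $Y$ be the set of those $x$ that extend to $A_c$. Put
$$T_x=(x\otimes\id)\rho:A\to M_d\otimes K.$$
For any $v\in M_d^m$, put $T(v)_j=\sum_i v_i\otimes u_{ij}$. Thus $T_x(a_j)=T(x)_j$.
\end{notation}

Every $x\in Y$ is surjective, and the elements of $Y$ separate the elements of $A_c$. Moreover, $Y$ is a smooth locally closed subvariety of $M_d^m$, and restriction to $Z_c$ is a principal $PGL_d$-bundle $\pi:Y\to U$ \cite{Ar,Pr}. We identify $g\in M_d$ with $g\otimes 1$. Then
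\begin{equation}\label{E2.2.1}\tag{E2.2.1}
T_{gxg^{-1}}(a)=g\,T_x(a)\,g^{-1}\qquad\text{for all } g\in GL_d,\ a\in A.
\end{equation}

\begin{lemma}
\label{lem2.3}
Assume Hypothesis \ref{hyp2.1}, and let $v,w\in M_d^m$.
\begin{enumerate}
\item[(a)] We have $\sum_j T(v)_jT(w)_j^*=\sum_i v_iw_i^*\otimes 1$.
\item[(b)] If $K$ is involutive, then $\sum_j[T(v)_j,T(w)_j^*]=\sum_i[v_i,w_i^*]\otimes1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\sum_j u_{ij}u_{kj}^*=\delta_{ik}$. If $K$ is involutive, then also $\sum_j u_{kj}^*u_{ij}=\delta_{ik}$ [Lemma \ref{lem1.3}(d)]. Hence $\sum_jT(w)_j^*T(v)_j=\sum_i w_i^*v_i\otimes1$, and (b) follows by subtraction.
\end{proof}

A tuple $(t_1,\dots,t_m)$ in a $*$-algebra is called \emph{balanced} if $\sum_j[t_j,t_j^*]=0$. The next lemma shows that balanced tuples behave like semisimple representations.

\begin{lemma}
\label{lem2.4}
Let $\cF$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $(t_j)$ be a balanced tuple in $\cF$.
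\begin{enumerate}
\item[(a)] An element of $\cF$ that commutes with every $t_j$ commutes with every $t_j^*$.
\item[(b)] If $w_j=[y,t_j]$ for some $y\in\cF$, and $\sum_j[w_j,t_j^*]=0$, then $w_j=0$ for all $j$.
\item[(c)] The unital algebra $B$ generated by the $t_j$ is semiprime.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On $L^2(\cF,\tau)$, the operator $\partial_j=\ad t_j$ has adjoint $\ad t_j^*$. Since the tuple is balanced, $\sum_j\partial_j^*\partial_j=\sum_j\partial_j\partial_j^*$. So the $\partial_j$ and the $\partial_j^*$ have the same common kernel.

(b) The hypothesis says that $\sum_j\partial_j^*\partial_jy=0$. Taking the inner product with $y$ gives $\partial_jy=0$ for all $j$.

(c) Let $J$ be an ideal of $B$ with $J^2=0$. Let $p\in\cF$ be the projection onto the closure of $J\cdot L^2(\cF,\tau)$. Then $t_jp=pt_jp$, so
$$0=\tau\Bigl(p\sum_j[t_j,t_j^*]\Bigr)=\sum_j\bigl(\|pt_j\|_\tau^2-\|t_jp\|_\tau^2\bigr)=\sum_j\|pt_j(1-p)\|_\tau^2 .$$
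Hence $p$ commutes with $B$. For $b\in J$ we get $b=pb=bp$, and $bp=0$ because $J^2=0$.
\end{proof}

\section{Central elements and the square of the antipode}
\label{sec3}

In this section we assume Hypothesis \ref{hyp2.1} and prove that $K$ is involutive. We use a theorem of Agler \cite{Ag}: a bounded operator $L$ is a subnormal contraction if and only if
$$\sum_{j=0}^p(-1)^j\binom pj L^{*j}L^j\geq 0\qquad\text{for all } p\geq1.$$
A subnormal operator satisfies $LL^*\leq L^*L$. The way we apply this in part (b) below is adapted from Athavale's proof that spherical isometries are subnormal \cite{At}.

\begin{lemma}
\label{lem3.1}
Let $x:A\to M_d$ be a surjective algebra map.
\begin{enumerate}
\item[(a)] After conjugating $x$, we have $\sum_i x_ix_i^*=r1$ for some $r>0$.
\item[(b)] If $\sum_i x_ix_i^*=r1$ and $z\in Z$, then $T_x(z)^*T_x(z)\leq T_x(z)T_x(z)^*$ in $M_d\otimes\overline K$.
\end{enumerate}
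\end{lemma}

\begin{proof}
(a) Put $\Phi(p)=\sum_ix_ipx_i^*$. Since $1\in V$, we have $\Phi(p)\neq0$ for every nonzero $p\geq0$. Brouwer's theorem, applied to $p\mapsto\Phi(p)/\Tr\Phi(p)$, gives a nonzero $p\geq0$ and $r>0$ with $\Phi(p)=rp$. As $x_ipx_i^*\leq rp$, the range of $p$ is stable under each $x_i$. So $p$ is invertible. Replace $x$ by $p^{-1/2}xp^{1/2}$.

(b) We may assume that $z\neq0$. For a word $w$ in the letters $1,\dots,m$, let $a_w$ be the corresponding product of the $a_j$. Since $1\in V$, we can write $z=\sum_w\xi_wa_w$, where $w$ runs over the words of some fixed length $n$. After rescaling $z$, the vector $\xi$ has norm 1. Extend it to an orthonormal basis $\xi=\xi^{1},\xi^{2},\dots$, and put
$$L_k=r^{-n/2}\sum_w\xi^{k}_w\,T_x(a_w).$$
By Lemma \ref{lem2.3}(a), applied $n$ times, $\sum_kL_kL_k^*=1$. The element $L_1=r^{-n/2}T_x(z)$ commutes with every $L_k$. So the positive maps
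$$\Psi_1(b)=L_1bL_1^*\qquad\text{and}\qquad\Psi(b)=\sum_{k\geq2}L_kbL_k^*$$
commute, and $(\id-\Psi_1)(1)=\Psi(1)$. By induction, $(\id-\Psi_1)^p(1)=\Psi^p(1)\geq0$ for all $p$. By Agler's theorem $L_1^*$ is subnormal, and the assertion follows.
\end{proof}

The maps $\theta_t=(\id\otimes f_t)\rho$ form a one-parameter group of algebra automorphisms of $A$. They define a grading $A=\bigoplus_{\lambda>0}A(\lambda)$ by the multiplicative group of positive numbers, where $\theta_t$ acts on $A(\lambda)$ by $\lambda^t$. We call $\lambda$ the \emph{weight} of a nonzero element of $A(\lambda)$. The weights that occur are the $\lambda^\alpha_i$, for the simple subcomodules $\alpha$ of $A$.

\begin{lemma}
\label{lem3.2}
If $0\neq z\in Z\cap A(\lambda)$, then $\lambda\geq1$.
\end{lemma}

\begin{proof}
For $b\in A(\mu)$, write $\rho(b)=\sum b^\alpha_{ij}\otimes u^\alpha_{ij}$. Decomposing $A$ into simple comodules, we see that $b^\alpha_{ij}\in A(\lambda^\alpha_i)$, and that $b^\alpha_{ij}=0$ unless $\lambda_j^\alpha=\mu$. For a surjective algebra map $x:A\to M_d$, put
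$$N_b(x)=\sum_{\alpha,i,j}\omega_\alpha^{-1}\,\|x(b^\alpha_{ij})\|_2^2 .$$
By Lemma \ref{lem1.3}(b),
\begin{equation}\label{E3.2.1}\tag{E3.2.1}
\begin{aligned}
(\Tr\otimes h)\bigl(T_x(b)T_x(b)^*\bigr)&=\mu\,N_b(x),\\
(\Tr\otimes h)\bigl(T_x(b)^*T_x(b)\bigr)&=N_b(x\theta_{-1/2}).
\end{aligned}
\end{equation}
Define $\psi(x)=\limsup_k N_{z^k}(x)^{1/k}$. By the first equation, $\psi(x)$ is finite. Conjugating $x$ by a fixed matrix changes $N_b(x)$ by a factor that is bounded above and below independently of $b$. So $\psi$ is invariant under conjugation. We may therefore normalize $x$ as in Lemma \ref{lem3.1}(a). Applying Lemma \ref{lem3.1}(b) and \eqref{E3.2.1} to $z^k$, we obtain
\begin{equation}\label{E3.2.2}\tag{E3.2.2}
\psi(x\theta_{-1/2})\leq\lambda\,\psi(x)\qquad\text{for every surjective } x.
\end{equation}

Next we bound $\psi$ from below. Let $z\in V^n$ and $b=z^k$. The $\alpha$ that occur in $\rho(b)$ are constituents of $V^{\otimes nk}$, so the sum of $n_\alpha\omega_\alpha$ over these $\alpha$ is at most $(m\omega_V)^{nk}$. The counit axiom gives $b=\sum_{\alpha,i}b^\alpha_{ii}$. By the Cauchy-Schwarz inequality, $\|x(b)\|_2^2\leq(m\omega_V)^{nk}N_b(x)$. As $x(z)$ is a scalar, it follows that
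\begin{equation}\label{E3.2.3}\tag{E3.2.3}
|x(z)|^2\leq(m\omega_V)^n\,\psi(x).
\end{equation}

Choose $x\in Y$ with $x(z)\neq0$. Apply \eqref{E3.2.3} to $x\theta_{-p/2}$, and then apply \eqref{E3.2.2} $p$ times. This gives
$$\lambda^{-p}|x(z)|^2\leq(m\omega_V)^n\lambda^p\,\psi(x)\qquad\text{for all } p\geq1.$$
Hence $\lambda\geq1$.
\end{proof}

\begin{proposition}
\label{pro3.3}
Under Hypothesis \ref{hyp2.1}, $K$ is involutive.
\end{proposition}

\begin{proof}
Suppose that $0\neq a\in A(\lambda)$ with $\lambda<1$. Let $D$ be the division algebra of fractions of $A$. Choose weight vectors $b_1,\dots,b_{d^2}\in A$ that form a basis of $D$ over its center. For every $k$, the elements $a^kb_i$ also form a basis. The polynomial $g_d$ is multilinear and does not vanish on $D$, so it has a nonzero value on some tuple of the elements $a^kb_i$. This value is a central weight vector. Its weight is at most $C\lambda^{k\deg g_d}$, where $C$ does not depend on $k$. For large $k$, this contradicts Lemma \ref{lem3.2}.

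Thus $\lambda_i^\alpha\geq1$ for every simple subcomodule $\alpha$ of $A$. Since $\sum_i\lambda_i^\alpha=\sum_i(\lambda_i^\alpha)^{-1}$, all of these numbers equal 1. By Lemma \ref{lem1.3}(c), $S^2$ fixes the coefficients of $A$. These coefficients and their images under $S$ generate $K$, so $S^2=\id$.
\end{proof}

\section{Balanced representations and their holonomy}
\label{sec4}

We keep Hypothesis \ref{hyp2.1}. Let $X\subseteq Y$ be the set of balanced tuples. The conjugation orbit of each $x\in Y$ is closed in $M_d^m$ \cite{Ar}. By the Kempf-Ness theorem \cite{KN,Ki}, each such orbit meets $X$ in exactly one orbit of the unitary group $\mathrm U(d)$.

For $x\in Y$, the tangent space of the fiber of $\pi$ consists of the tuples $([\xi,x_i])_i$ with $\xi\in M_d$. Let $\cH_x$ be its orthogonal complement in the tangent space of $Y$ at $x$. Since
$$\sum_i\Tr\bigl(v_i[\xi,x_i]^*\bigr)=\Tr\Bigl(\sum_i[v_i,x_i^*]\,\xi^*\Bigr),$$
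the complex subspace $\cH_x$ consists of the tangent vectors $v$ that satisfy
\begin{equation}\label{E4.0.1}\tag{E4.0.1}
\sum_i[v_i,x_i^*]=0.
\end{equation}

\begin{lemma}
\label{lem4.1}
The map $\pi:X\to U$ is a real analytic principal $P\mathrm U(d)$-bundle, and the spaces $\cH_x$ for $x\in X$ define a real analytic principal connection on it.
\end{lemma}

\begin{proof}
Let $\mu(x)=\sum_i[x_i,x_i^*]$, viewed as a map from $Y$ to the traceless hermitian matrices. Its derivative along $v$ is $\beta+\beta^*$, where $\beta=\sum_i[v_i,x_i^*]$. Take $v_i=[\xi,x_i]$ with $\xi\neq0$ traceless and hermitian. Then
$$\Tr\bigl((\beta+\beta^*)\xi\bigr)=2\sum_i\|[\xi,x_i]\|_2^2>0,$$
because $x$ is surjective. So $\mu$ is a submersion on each fiber of $\pi$. It follows that $X=\mu^{-1}(0)$ is a real analytic submanifold, and that $\pi|_X$ is a submersion. Its fibers are free orbits of the compact group $P\mathrm U(d)$, which proves the first assertion.

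By \eqref{E4.0.1}, the derivative of $\mu$ vanishes on $\cH_x$. So $\cH_x$ is tangent to $X$. It maps isomorphically onto the tangent space of $U$, it depends analytically on $x$, and it is $\mathrm U(d)$-equivariant.
\end{proof}

\begin{notation}
\label{not4.2}
Fix $x_0\in X$. Let $\cL$ be the set of points of $X$ that can be joined to $x_0$ by a piecewise smooth horizontal path, and put
$$\Gamma=\{g\in\mathrm U(d)\mid gx_0g^{-1}\in\cL\}.$$
\end{notation}

Thus $\cL$ is the holonomy bundle through $x_0$, and $\Gamma$ is the preimage in $\mathrm U(d)$ of the holonomy group. We recall the following from \cite[Chapter II]{KoN}. We have $\pi(\cL)=U$, and $\pi$ has smooth local sections with values in $\cL$. For $x\in\cL$ and $g\in\mathrm U(d)$, we have $gxg^{-1}\in\cL$ if and only if $g\in\Gamma$.

\begin{lemma}
\label{lem4.3}
Let $x,x'\in\cL$. Then $x'$ is a limit of endpoints of real analytic horizontal paths that start at $x$.
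\end{lemma}

\begin{proof}
After reparametrization, $x$ and $x'$ are joined by a smooth horizontal path. Approximate its image in $U$, in the $C^1$ norm, by polynomial paths in the ambient affine space with the same initial point. Compose these with the nearest point map onto $U$, which is real analytic near any compact subset of $U$. The horizontal lifts of the resulting paths are real analytic. Their endpoints tend to $x'$, by continuous dependence for ordinary differential equations.
\end{proof}

The next result is where the absence of zero divisors is used most essentially.

\begin{proposition}
\label{pro4.4}
The group $\Gamma$ acts irreducibly on $\C^d$. Consequently, $\Gamma$ spans $M_d$.
\end{proposition}

\begin{proof}
Suppose that a projection $p\neq0,1$ commutes with $\Gamma$. We construct a nontrivial idempotent in $A_c$.

Every $y\in Y$ has the form $gxg^{-1}$ with $x\in\cL$ and $g\in GL_d$. Put $P(y)=gpg^{-1}$. If two points of $\cL$ are conjugate by some matrix, then by the Kempf-Ness theorem and Schur's lemma that matrix lies in $\C^\times\Gamma$. So $P:Y\to M_d$ is well defined and $GL_d$-equivariant. It is smooth, since $\pi$ has smooth local sections in $\cL$.

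Let $x\in\cL$. The derivative of $P$ at $x$ vanishes on the complex subspace $\cH_x$, because $P$ is constant on $\cL$. On the complementary subspace it is the complex linear map $([\xi,x_i])_i\mapsto[\xi,p]$. By equivariance, $P$ is holomorphic on $Y$.

For $a\in A$, the function $y\mapsto\Tr(P(y)y(a))$ is constant on the fibers of $\pi$. So it defines a holomorphic function $\varphi_a$ on $U$. For $s\in U$, let $\nu(s)$ be the norm in $M_d^m$ of any point of $X$ over $s$. Evaluating at a point of $\cL$, we see that $|\varphi_a|$ is bounded by a polynomial in $\nu$. The function $\nu$ is continuous and semialgebraic on the closed set $U$, so it has polynomial growth \cite[Proposition 2.6.2]{BCR}. Hence $\varphi_a$ has polynomial growth. It therefore extends meromorphically to a smooth projective compactification of $U$, and so it is a rational function \cite{Se}. Being holomorphic on $U$, it lies in $Z_c$.

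Choose elements $b_k\in A$ that form a basis of $A_c$ over $Z_c$. Let $\{b_k'\}$ be the dual basis for the reduced trace form, and put $\varepsilon=\sum_k\varphi_{b_k}b_k'\in A_c$. For $y\in Y$, the matrices $y(b_k)$ and $y(b_k')$ are dual bases of $M_d$. So $y(\varepsilon)=P(y)$ for all $y\in Y$. Thus $\varepsilon$ is an idempotent different from $0$ and $1$, which is impossible in the domain $A_c$.

The last assertion is Burnside's theorem.
\end{proof}

\section{The proof of Theorem \ref{thm0.1}}
\label{sec5}

We keep Hypothesis \ref{hyp2.1} and Notation \ref{not4.2}. Let $N$ be the $*$-subalgebra of $M_d\otimes K$ generated by the algebras $T_x(A)$ for $x\in\cL$. By \eqref{E2.2.1}, $N$ is normalized by $\Gamma$.

\begin{proposition}
\label{pro5.1}
The algebra $N$ embeds in a product of algebras $M_e$ with $e\leq d$.
\end{proposition}

\begin{proof}
By Proposition \ref{pro3.3} and Lemma \ref{lem1.3}(a,d), the closure $\overline N$ of $N$ in $M_d\otimes\overline K$ has a faithful tracial state. By the Krein-Milman theorem, the GNS representations $\sigma$ of the extremal tracial states of $\overline N$ separate its elements. For such a $\sigma$, the weak closure $\cF$ of $\sigma(N)$ is a factor with a faithful normal tracial state \cite[Section 6.8]{Di}. It suffices to show that $\cF\cong M_e$ with $e\leq d$.

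For $x\in\cL$, put $t_x=\sigma T_x:A\to\cF$. Let $x(s)$ be a real analytic horizontal path in $\cL$. For each $a\in A$, the function $s\mapsto T_{x(s)}(a)$ is analytic, with values in a finite dimensional subspace of $N$. So we may differentiate $t_{x(s)}(a)$ with respect to $s$. Write $t_j=t_j(s)=t_{x(s)}(a_j)$. By Lemma \ref{lem2.3}(b) and \eqref{E4.0.1},
\begin{equation}\label{E5.1.1}\tag{E5.1.1}
\sum_j[t_j,t_j^*]=0\qquad\text{and}\qquad\sum_j[\dot t_j,t_j^*]=0.
\end{equation}
In particular, Lemma \ref{lem2.4} applies to $(t_j)$ for every $s$. Let $\bar A$ be the quotient of $A$ by $\bigcap_{x\in\cL}\ker t_x$.

\smallskip
\emph{Step 1: If $z$ is central in $\bar A$, then $t_x(z)$ is a scalar for every $x\in\cL$.}

Take a path as above with $x(0)=x$, and put $\zeta=\zeta(s)=t_{x(s)}(z)$. This is a polynomial in the $t_j$ that commutes with all $t_j$. By Lemma \ref{lem2.4}(a), it commutes with all $t_j^*$. In particular, $\zeta$ is normal.

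Differentiating $[\zeta,t_j]=0$, we get $w_j:=[\zeta,\dot t_j]=-[\dot\zeta,t_j]$. By \eqref{E5.1.1},
$$\sum_j[w_j,t_j^*]=\Bigl[\zeta,\sum_j[\dot t_j,t_j^*]\Bigr]=0.$$
So $w_j=0$ by Lemma \ref{lem2.4}(b). Thus $\zeta$ commutes with all $\dot t_j$, and hence with $\dot\zeta$.

Now suppose that $[\zeta,t_j^{(k)}]=0$ for all $s$, for some $k\geq1$. Differentiating gives $[\zeta,t_j^{(k+1)}]=-[\dot\zeta,t_j^{(k)}]$. The right side commutes with $\zeta$, so $(\ad\zeta)^2\,t_j^{(k+1)}=0$. The operator $\ad\zeta$ on $L^2(\cF)$ is normal, so it has the same kernel as its square. Hence $[\zeta,t_j^{(k+1)}]=0$.

By induction, $\zeta(0)$ commutes with every derivative $t_j^{(k)}(0)$. By analyticity, it commutes with $t_j(s)$ for all $s$. By Lemma \ref{lem4.3}, it commutes with $t_{x'}(A)$ for all $x'\in\cL$, and by Lemma \ref{lem2.4}(a) also with $t_{x'}(A)^*$. So $\zeta(0)$ is central in the factor $\cF$.

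\smallskip
\emph{Step 2: Some $t_x(A)$ is a matrix algebra.}

By Lemma \ref{lem2.4}(c), $\bar A$ is semiprime. Let $e=\PIdeg\bar A\leq d$. By Lemma \ref{lem1.5}(b,c), $g_e$ has a non-nilpotent value $\gamma$ on $\bar A$, and $A':=\bar A[\gamma^{-1}]$ is an Azumaya algebra of rank $e^2$ over its center $Z'$. Since $\bar A$ is finitely generated, every element of $Z'$ is a central element of $\bar A$ divided by a power of $\gamma$.

Let $x\in\cL$ be any point with $t_x(\gamma)\neq0$; such a point exists as $\gamma\neq0$. By Step 1, $t_x$ extends to $A'$ with the same image, and it maps $Z'$ onto $\C$. Let $\mathfrak m$ be the kernel of $t_x$ on $Z'$. Then $A'/\mathfrak mA'\cong M_e$. So $t_x$ has kernel $\mathfrak mA'$ on $A'$, and $t_x(A)\cong M_e$.

\smallskip
\emph{Step 3: For $x$ as in Step 2, we have $\cF=t_x(A)$.}

Take a path as above with $x(0)=x$, and put $B_s=t_{x(s)}(A)$. For small $s$ we have $t_{x(s)}(\gamma)\neq0$, so Step 2 applies to $x(s)$. Let $B_s'$ be the commutant of $B_s$ in $\cF$. Since $B_s\cong M_e$, we have $\cF=B_s\otimes B_s'$. As $\cF$ has center $\C$, the commutant of $B_s'$ in $\cF$ is $B_s$. By Lemma \ref{lem2.4}(a), $B_s'$ is closed under $*$. Hence so is $B_s$.

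Fix a small $s$ and an element $y\in B_s'$. Define
$$\delta(a)=\Bigl[y,\frac{d}{ds}\,t_{x(s)}(a)\Bigr]\qquad\text{for } a\in A'.$$
This is a derivation from $A'$ to $\cF$, where $\cF$ is an $A'$-bimodule through $t_{x(s)}$. By Step 1, it vanishes on $Z'$, and hence on the kernel of $t_{x(s)}$. So it factors through the matrix algebra $B_s$, and is therefore inner. Since $y$ commutes with the $t_j^*$, \eqref{E5.1.1} gives $\sum_j[\delta(a_j),t_j^*]=0$. By Lemma \ref{lem2.4}(b), $\delta=0$. As $y\in B_s'$ was arbitrary, we conclude that
$$\frac{d}{ds}\,t_{x(s)}(a)\in B_s\qquad\text{for all } a\in A \text{ and all small } s.$$

Choose elements $b_1,\dots,b_{e^2}\in A$ whose images form a basis of $B_0$. For small $s$, the elements $t_{x(s)}(b_k)$ form a basis of $B_s$, and they satisfy a linear system of differential equations with scalar coefficients. So $B_s=B_0$ for small $s$. By analyticity, $B_s\subseteq B_0$ for all $s$. By Lemma \ref{lem4.3}, $t_{x'}(A)\subseteq B_0$ for all $x'\in\cL$. Since $B_0$ is a finite dimensional $*$-algebra, $\cF=B_0\cong M_e$.
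\end{proof}

\begin{proposition}
\label{pro5.2}
Let $g_1',\dots,g'_{d^2}\in\Gamma$ be a basis of $M_d$. Then $M_d\otimes K=\sum_kNg_k'$.
\end{proposition}

\begin{proof}
Such a basis exists by Proposition \ref{pro4.4}. Since $\Gamma$ normalizes $N$, the sum $\sum_kNg_k'=\sum_{g\in\Gamma}Ng$ is a $*$-algebra that contains $M_d\otimes1$. So it equals $M_d\otimes K'$ for a $*$-subalgebra $K'$ of $K$.

Every $y\in Y$ is conjugate to a point of $\cL$. By \eqref{E2.2.1}, $T_y(a_j)\in M_d\otimes K'$. Hence $\sum_i\ell(y_i)u_{ij}\in K'$ for every linear form $\ell$ on $M_d$. The vectors $(\ell(y_1),\dots,\ell(y_m))$ span $\C^m$, because $Y$ separates the elements of $V$. Thus every $u_{ij}$ lies in $K'$, and $K'=K$ by inner-faithfulness.
\end{proof}

Now we are ready to prove Theorem \ref{thm0.1}.

\begin{proof}[Proof of Theorem \ref{thm0.1}]
For a finite dimensional subcomodule $V\subseteq A$ that contains $1$, let $A_V$ be the subalgebra generated by $V$. Let $K_V$ be the $*$-subalgebra of $K$ generated by the coefficients of $V$. Then $(A_V,K_V)$ satisfies Hypothesis \ref{hyp2.1}, with $\PIdeg A_V\leq d$, and $K$ is the directed union of the $K_V$. Both assertions pass to directed unions, so we may assume Hypothesis \ref{hyp2.1}.

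(a) This is Proposition \ref{pro3.3}.

(b) By Proposition \ref{pro5.2}, the left $N$-module $M_d\otimes K$ is a quotient of $N^{d^2}$. Each right multiplication by an element of $M_d\otimes K$ lifts to an endomorphism of $N^{d^2}$. So the algebra $M_d\otimes K$ is a quotient of a subalgebra of $M_{d^2}(N)$. By Proposition \ref{pro5.1}, it has PI degree at most $d^3$. By continuity, so does $M_d\otimes\overline K$.

An irreducible representation of $\overline K$ on a Hilbert space $E$ gives an irreducible representation of $M_d\otimes\overline K$ on $\C^d\otimes E$. By Lemma \ref{lem1.5}(d), $\dim E\leq d^2$. These representations separate the elements of $K$, and the assertion follows.
\end{proof}

\section{The proofs of Theorems \ref{thm0.2} and \ref{thm0.3}, and examples}
\label{sec6}

\subsection{A finite quotient of the holonomy group}
Assume Hypothesis \ref{hyp2.1}. Let $\overline\Gamma$ be the closure of $\Gamma$ in $\mathrm U(d)$, and let $\chi$ be its character on $\C^d$. Let $\Gamma_0$ be the subgroup generated by $\{g\in\overline\Gamma\mid\chi(g)\neq0\}$. This subgroup is open and normal, so $G:=\overline\Gamma/\Gamma_0$ is a finite group.

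\begin{lemma}
\label{lem6.1}
The order of $G$ divides $d^2$.
\end{lemma}

\begin{proof}
The character $\chi$ is irreducible [Proposition \ref{pro4.4}], and it vanishes outside $\Gamma_0$. Integrating $|\chi|^2$, we get $|G|=\dim\End_{\Gamma_0}(\C^d)$. By Clifford's theorem, the restriction of $\C^d$ to $\Gamma_0$ is a sum of $k$ distinct irreducible representations, all of the same dimension $f$ and with the same multiplicity $r$. Thus $|G|=kr^2$ and $d=krf$.
\end{proof}

Let $E$ be a finite dimensional simple $K$-module, not necessarily unitary, and put $W=\C^d\otimes E$. Let $N_E$ be the image of $N$ in $\End W$, and let $C$ be its commutant. The group $\overline\Gamma$ acts on $N_E$ and on $C$ by conjugation. By Proposition \ref{pro5.2},
\begin{equation}\label{E6.1.1}\tag{E6.1.1}
\End W=N_E\,M_d.
\end{equation}

\begin{lemma}
\label{lem6.2}
Retain the notation above.
\begin{enumerate}
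\item[(a)] The algebra $N_E$ is semisimple, and its simple modules have dimension $d$.
\item[(b)] The group $\Gamma_0$ acts trivially on $C$, and $C^G=\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The radical $J$ of $N_E$ is stable under $\Gamma$. By \eqref{E6.1.1} and Proposition \ref{pro4.4}, $JM_d$ is a nilpotent ideal of $\End W$. So $J=0$. The simple $N_E$-modules have dimension at most $d$ by Proposition \ref{pro5.1}.

For the opposite inequality, consider the map
$$A\otimes E\to A\otimes E,\qquad a\otimes\eta\mapsto\sum a_{(0)}\otimes a_{(1)}\eta .$$
It is bijective, with inverse $a\otimes\eta\mapsto\sum a_{(0)}\otimes S(a_{(1)})\eta$. It carries left multiplication by $c$ to the action of $\rho(c)$. So $\rho(c)$ acts injectively on $A\otimes E$. Its image in $A\otimes\End E$ therefore becomes invertible after inverting some nonzero $c'\in Z$ [Lemma \ref{lem1.5}(a)]. Choose $x\in\cL$ with $x(c')\neq0$. Then $T_x(c)$ is invertible on $W$, so every $N_E$-submodule of $W$ is an $A_c$-module through $T_x$. A nonzero $A_c$-module has dimension at least $d$.

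(b) Define a linear map
$$\Lambda:C\otimes\C^d\to\Hom(E,W),\qquad\Lambda(y\otimes v)(\eta)=y(v\otimes\eta).$$
It is $\overline\Gamma$-equivariant, where $\overline\Gamma$ acts on $\Hom(E,W)$ through $W$. We claim that it is injective. Fix $x\in\cL$. The antipode axiom gives $x(a)\otimes1=\sum T_x(a_{(0)})(1\otimes S(a_{(1)}))$. Since $y\in C$ commutes with $T_x(A)$, it follows that
$$\Lambda\bigl(y\otimes x(a)v\bigr)=\sum T_x(a_{(0)})\circ\Lambda(y\otimes v)\circ S(a_{(1)}).$$
So $\ker\Lambda$ is stable under $1\otimes x(A)=1\otimes M_d$. It thus has the form $C_0\otimes\C^d$ for a subspace $C_0\subseteq C$. The elements of $C_0$ annihilate $W$, so $C_0=0$. This proves the claim.

As a representation of $\overline\Gamma$, the space $\Hom(E,W)$ is a multiple of $\C^d$. Hence so is $C\otimes\C^d$. If $\chi_C$ is the character of $C$, this says that $\chi_C\,\chi=(\dim C)\,\chi$. So $\chi_C(g)=\dim C$ whenever $\chi(g)\neq0$. As $\overline\Gamma$ is compact, every such $g$ acts trivially on $C$.

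Finally, an element of $C^G$ commutes with $N_E$ and with $M_d$. It is a scalar by \eqref{E6.1.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
First let $A$ be finitely generated, so that Hypothesis \ref{hyp2.1} holds. Let $G$ and $E$ be as above. By Lemma \ref{lem6.2}(a), $C$ is a product of matrix algebras. Since $C^G=\C$, the group $G$ permutes the factors transitively. Thus $C\cong(M_l)^k$, where $k=[G:G_1]$ for the stabilizer $G_1$ of one factor. The only $G_1$-invariants in that factor are the scalars, again because $C^G=\C$. So $G_1$ acts on $M_l$ through an irreducible projective representation of degree $l$.

By Lemma \ref{lem6.2}(a), $\dim W=kld$. Hence $\dim E=[G:G_1]\,l$. By Schur's theorem on projective representations, $l$ divides $|G_1|$. So $\dim E$ divides $|G|$, which divides $d^2$ by Lemma \ref{lem6.1}.

In general, choose $V$ as in the proof of Theorem \ref{thm0.1}, large enough that $K_V$ maps onto $\End E$ and that $g_d$ does not vanish on $A_V$. Then $A_V$ has PI degree $d$, and the first case applies to $(A_V,K_V)$.
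\end{proof}

\subsection{Filtered algebras}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Each $F_n$ is a subcomodule, so $K$ coacts on $\gr_FR$. Since $K$ is cosemisimple, $\gr_FR\cong R$ as comodules. Hence the coaction on $\gr_FR$ is inner-faithful, and Theorems \ref{thm0.1} and \ref{thm0.2} apply to it. If $\gr_FR$ is a noetherian PI AS regular algebra, then it is a domain by \cite[Corollary 1.2]{SZ}.
\end{proof}

\subsection{Examples}
We first show that the bound $d^2$ cannot be improved. For finite dimensional Hopf algebras this was observed in \cite{EW1}.

\begin{example}
\label{ex6.3}
Let $q$ be a primitive $d$-th root of unity, and define a bicharacter on $\mathbb Z^3$ by $\beta(i,j)=q^{i_1j_2}$. Let $A$ be the polynomial ring $\C[z_1,z_2,z_3]$ with its product twisted by $\beta$. Thus $z_1z_2=qz_2z_1$ and $z_3$ is central, so $A$ is an AS regular domain of PI degree $d$.

Grade $\mathcal O(GL_3)$ by $\mathbb Z^3\times\mathbb Z^3$, with $u_{ij}$ in degree $(e_i,e_j)$. Let $K$ be obtained by twisting the product by $\beta^{-1}$ in the first degree and by $\beta$ in the second. This is the compact Hopf algebra of a $\theta$-deformation of $\mathrm U(3)$; see \cite{CD}. It coacts on $A$ inner-faithfully by $\rho(z_j)=\sum_iz_i\otimes u_{ij}$.

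The pairs $(u_{13},u_{23})$ and $(u_{31},u_{32})$ commute with each other, and they generate the tensor product of two quantum planes with parameters $q^{-1}$ and $q$. This subalgebra has PI degree $d^2$. Hence $\PIdeg K=d^2$.
\end{example}

Finally, none of the hypotheses of Theorem \ref{thm0.1} can be dropped.

\begin{example}
\label{ex6.4}
Let $0<q<1$. The compact Hopf algebras $\mathcal O(SU_q(2))$ and $\mathcal O(SO_q(3))$ are neither involutive nor PI.
\begin{enumerate}
\item[(a)] Conjugation by the fundamental unitary matrix is an inner-faithful coaction of $\mathcal O(SO_q(3))$ on the prime PI algebra $M_2$. So ``domain'' cannot be replaced by ``prime''.
\item[(b)] The fundamental comodule of $\mathcal O(SU_q(2))$ has a basis $u,v$ for which $v\otimes u-q\,u\otimes v$ is coinvariant. So $\mathcal O(SU_q(2))$ coacts inner-faithfully on the quantum Weyl algebra $\C\langle u,v\rangle/(vu-quv-1)$, preserving its filtration. This is a non-PI filtered AS regular algebra of dimension 2. In particular, \cite[Theorem 0.1]{CWWZ} does not extend verbatim to compact Hopf algebras.
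\item[(c)] Takeuchi's two-parameter deformation of $\mathcal O(GL_2)$ \cite{Ta} coacts inner-faithfully on a quantum plane that depends on only one of the parameters. Take that parameter to be 1, and take the other not to be a root of unity. The result is a cosemisimple Hopf algebra that coacts on $\C[u,v]$ and is neither involutive nor PI.
\end{enumerate}
\end{example}

\end{document}
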